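\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cm}{\mathcal{M}}

\begin{document}

\title{Hamiltonian classification of toric fibres in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the toric fibres of all closed toric symplectic four-manifolds up to Hamiltonian diffeomorphism. Away from a point or a segment in the moment polygon, we also determine which maps of relative homology groups are induced by Hamiltonian diffeomorphisms. The equivalences come from algebraic families of anticanonical curves. The new obstruction is a rigidity property of small exceptional spheres in the complement of a toric fibre. It follows that Brendel's conjecture that symmetric probes generate all equivalences fails in every dimension $2n\geqslant4$, and that his conjecture on ambient monodromy fails in dimension four.
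\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classification of toric fibres}
Let $(X,\omega)$ be a closed toric symplectic manifold with moment polytope
\[
\Delta=\{x \mid \ell_i(x)\geqslant0 \text{ for all } i\},\qquad \ell_i(x)=\langle x,\xi_i\rangle+\lambda_i,
\]
where the $\xi_i$ are the primitive inward normals of the facets. Over each interior point $x$ lies a Lagrangian torus $T(x)$, the \emph{toric fibre}. We call two fibres \emph{equivalent}, and write $T(x)\cong T(x')$, if a Hamiltonian diffeomorphism maps one to the other.

Brendel \cite[Question 1.1]{Bre} asked for the classification of toric fibres. Building on Chekanov's work \cite{Che}, he showed that $d(x)=\min_i\ell_i(x)$ and the number $\#_d(x)$ of indices attaining this minimum are invariants. Among closed four-manifolds, the answer was known for $\CP^2$ \cite{STV}, for monotone $S^2\times S^2$ \cite{Bre} and for non-monotone $S^2\times S^2$ \cite{BK}. The one-point blow-up of $\CP^2$ is raised as an open case in \cite{BK}. We answer the question for all closed toric four-manifolds.

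Let $\dim X=4$, and put $M=\max d$ and $\Delta_h=\{d\geqslant h\}$. For $h<M$, the set $\Delta_h$ is a Delzant polygon, which may have fewer edges than $\Delta$. The set $\Delta_M$ is a point or a segment, and we call it the \emph{core}. For $h<M$ let
\[
G_h=\Z\langle\text{integral affine lengths of the edges of }\Delta_h\rangle\subset\R .
\]
If $x$ lies in the interior of an edge of $\Delta_h$, let $\tau(x)$ be its integral affine distance to an end point of that edge. The set $\pm\tau(x)+G_h$ does not depend on the choice of end point.

\begin{TheoremA}\label{thm:A}
Let $X$ be a closed toric symplectic four-manifold and let $x\neq x'$ be interior points of $\Delta$. Then $T(x)\cong T(x')$ if and only if $d(x)=d(x')=:h$ and one of the following holds.
\begin{enumerate}
\item[(i)] $h<M$, neither point is a vertex of $\Delta_h$, and $\tau(x')\in\pm\tau(x)+G_h$.
\item[(ii)] $h<M$, both points are vertices of $\Delta_h$, and $\#_d(x)=\#_d(x')=2$.
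\item[(iii)] $h=M$, the core is a segment with $\#_d=3$ at both end points, and the reflection in its midpoint exchanges $x$ and $x'$.
\end{enumerate}
\end{TheoremA}

\subsection{Symmetric probes}
A \emph{symmetric probe} \cite{ABM} is a rational segment in $\Delta$ that ends in the interiors of two facets, and whose primitive direction pairs to $\pm1$ with both of their normals. Points exchanged by the reflection of such a segment have equivalent fibres \cite[Theorem A]{Bre}. Brendel conjectured that every equivalence arises from a chain of symmetric probes \cite[Conjecture 1.3]{Bre}. This is true in the three cases listed above, but not in general.

\begin{TheoremA}\label{thm:B}
For every $n\geqslant2$ there is a closed toric manifold of dimension $2n$ with two equivalent toric fibres that are not related by any chain of symmetric probes.
\end{TheoremA}

For $n=2$ the example is $\CP^2$ blown up at three points by equal amounts.

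\subsection{Hamiltonian monodromy}
The group $H_2(X,T(x))$ contains $H_2(X)$ and has a basis of disc classes $D_i$, one for each facet. Let $\cd(x)=\{D_i\mid\ell_i(x)=d(x)\}$, and let $m$ be the Maslov index. By \cite[Theorem 4.7]{Bre}, the isomorphism $\Phi\colon H_2(X,T(x))\to H_2(X,T(x'))$ induced by a Hamiltonian diffeomorphism satisfies
\begin{equation}\label{eq:old}
\Phi(\cd(x))=\cd(x'),\qquad \Phi^*m=m,\qquad \Phi^*[\omega]=[\omega],\qquad \Phi|_{H_2(X)}=\mathrm{id}.
\end{equation}
These conditions are conjectured to be sufficient in \cite[Conjecture 4.8]{Bre}. In dimension four, exactly one condition is missing. For $h<M$, let $\Lambda_h$ be the span of those $D_i$ for which $\{\ell_i=h\}$ contains an edge of $\Delta_h$.

\begin{TheoremA}\label{thm:C}
Let $\dim X=4$ and $d(x)=d(x')=h<M$. An isomorphism $\Phi\colon H_2(X,T(x))\to H_2(X,T(x'))$ is induced by a Hamiltonian diffeomorphism mapping $T(x)$ to $T(x')$ if and only if it satisfies \eqref{eq:old} and $\Phi(\Lambda_h)=\Lambda_h$.
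\end{TheoremA}

The last condition does not follow from \eqref{eq:old}, see \S\ref{ssec:hex}, so that conjecture is false as well. Two problems remain open: we do not determine the monodromy of the fibres over the core, and we do not classify toric fibres in dimensions $\geqslant6$.

\subsection{Methods and related work}
To construct equivalences, we view $T(x)$ as a thin tube around a circle or a node in an anticanonical curve. We move the curve in an algebraic family, and inflate along it to give the tube its correct size.

The closest earlier constructions are due to Chekanov--Schlenk and to Schmitz. Chekanov and Schlenk \cite[Theorem 1.5]{CS} realize shifts by numbers of the form $\omega(A)-hc_1(A)$ for sufficiently small tori in a Darboux chart. Schmitz \cite{Sch} uses almost toric fibrations to translate fibres along level sets of $d$ in non-monotone toric four-manifolds. This gives some of the equivalences in (i). Theorem~\ref{thm:B} can presumably also be extracted from his method, although we have not seen it stated. The evolution of $\Delta_h$ is studied in \cite{MS,Sch}. We also borrow three standard ideas: symplectomorphisms as monodromy of algebraic families \cite{Sei}, convexity of the set of taming forms \cite{McD}, and gluing of K\"ahler potentials \cite{DP}.

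For the obstruction, we show that a Hamiltonian equivalence can be arranged to fix the toric exceptional spheres of area at most $d(x)$, one after the other. It therefore descends to a blow-down of $X$. This is a version, relative to a Lagrangian torus, of Pinsonnault's result \cite{Pin} that exceptional spheres of minimal area do not degenerate. The proof uses punctured holomorphic spheres in the setting of \cite{DGI}.

\subsection{Outline}
Section~\ref{sec:toric} describes the polygons $\Delta_h$. Section~\ref{sec:constr} constructs the equivalences. Section~\ref{sec:obstr} proves the obstruction and completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:C}. Section~\ref{sec:ex} contains examples and the proof of Theorem~\ref{thm:B}.

\section{Some toric geometry}\label{sec:toric}

\subsection{Conventions}
From now on $\dim X=4$, unless stated otherwise. We give $X$ its toric complex structure, for which $\omega$ is K\"ahler. The sphere $C_i$ over the $i$-th edge has area equal to the length of that edge, and $c_1(C_i)=2+C_i^2$. The basis $D_i$ satisfies $D_i\cdot C_j=\delta_{ij}$ and $\partial D_i=\xi_i$, and $H_2(X)=\ker\partial$. For $B\in H_2(X,T(x))$ we have
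\begin{equation}\label{eq:area}
\omega(B)=\sum_i\ell_i(x)\,B\cdot C_i,\qquad m(B)=2\sum_iB\cdot C_i .
\end{equation}

We use the following result of Li--Li--Wu, and only in the last step of each construction.

\begin{theorem}[{\cite[\S1.3]{LLW22}}]\label{thm:LLW}
A symplectomorphism of a closed toric four-manifold that acts trivially on homology is symplectically isotopic to the identity, and hence Hamiltonian.
\end{theorem}

For blow-ups of $\CP^2$ at up to four points, which is all that Theorem~\ref{thm:B} needs, this was proved earlier in \cite{LLW15}.

\subsection{The polygons $\Delta_h$}

\begin{lemma}\label{lem:mmp}
There are toric manifolds $X=X^0,X^1,\dots,X^k$ with polygons $\Delta^j$, and numbers $0<\varepsilon_1\leqslant\dots\leqslant\varepsilon_k<M$, with the following properties.
\begin{enumerate}
\item[(a)] $\Delta^j$ arises from $\Delta^{j-1}$ by omitting the inequality of an edge whose sphere is exceptional and has area $\varepsilon_j$.
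\item[(b)] The class $[\omega]-\varepsilon_jc_1$ is non-negative on all toric spheres of $X^{j-1}$. The class $[\omega]-Mc_1$ is non-negative on those of $X^k$.
\item[(c)] If $h<M$ and exactly $j$ of the $\varepsilon_i$ are $\leqslant h$, then $\Delta_h=\Delta^j_h$, and this polygon has the same fan as $\Delta^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $h$, the polygon $\Delta_h$ has the fan of $\Delta$, and its edges have lengths $\omega(C_i)-hc_1(C_i)$. Let $\varepsilon$ be the first value of $h$ at which one of these numbers vanishes. Then $\Delta_\varepsilon$ is the polygon of the nef class $[\omega]-\varepsilon c_1$. If it has empty interior, then $\varepsilon=M$ and we stop.

Otherwise this class has positive square. The spheres on which it vanishes have $c_1>0$, and they span a negative definite lattice by the Hodge index theorem. So they are disjoint exceptional spheres of area $\varepsilon$. If $e$ is the edge of one of them and $a,b$ are its neighbours, then
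\begin{equation}\label{eq:red}
\ell_e-h=(\ell_a-h)+(\ell_b-h)+(h-\varepsilon).
\end{equation}
Thus the inequality $\ell_e\geqslant h$ is redundant for $h\geqslant\varepsilon$. Omit it and repeat the argument. The class $[\omega]-\varepsilon c_1$ is still nef on the blow-down, so the next critical value is at least $\varepsilon$.
\end{proof}

Let $h<M$. By \eqref{eq:red}, $\#_d=1$ on the open edges of $\Delta_h$. At a vertex, $\#_d=3$ if an edge with $\varepsilon_j=h$ has collapsed to it, and $\#_d=2$ otherwise.

For fixed $h\leqslant M$ we use the blow-downs
\[
X\longrightarrow Z\longrightarrow Y,
\]
where $X\to Z$ performs the steps with $\varepsilon_j<h$ and $Z\to Y$ those with $\varepsilon_j=h$. All blow-down maps are denoted by $\pi$. Let $E_j\subset X$ be the total transforms of the curves contracted on the way to $Y$, so that $[\omega]=\pi^*[\omega_Y]-\sum\varepsilon_j[E_j]$. Then $\Lambda_h$ is the annihilator of the divisors $E_j$, and
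\begin{equation}\label{eq:split}
H_2(X,T(x))=\Lambda_h\oplus\bigoplus_j\Z E_j,\qquad \Lambda_h\cong H_2(Y,T(x)).
\end{equation}
For $h=M$ we have $Y=Z=X^k$, and we define $\Lambda_M$ as this annihilator.

\begin{lemma}\label{lem:core}
Suppose that the core is a segment, in suitable coordinates $[0,r]\times\{0\}$. Then $\Delta^k$ has two edges with normals $(0,\pm1)$, and $X^k$ is ruled with fibre class $F=D_++D_-$. The other toric spheres form two fibres $F_0,F_\infty$ of the ruling. Each is a single sphere or a union of two exceptional spheres of area $M$, according to whether $\#_d$ equals $3$ or $4$ at the corresponding end point. On $H_2(X^k,T(t,0))$ we have
\begin{equation}\label{eq:core}
[\omega]-\tfrac M2m=t\,[F_0]+(r-t)[F_\infty].
\end{equation}
\end{lemma}

\begin{proof}
As $h\to M$, two edges of $\Delta_h$ converge to the core, and the others shrink to its end points. The two opposite normals define a ruling. The shrinking edges satisfy $\omega(C_i)=Mc_1(C_i)$, hence $C_i^2\geqslant-1$. A fibre with three or more components contains a sphere of square $\leqslant-2$, so $F_0$ and $F_\infty$ are as stated. Their components have multiplicity one, which means that their normals are of the form $(\pm1,*)$. Now \eqref{eq:core} follows from \eqref{eq:area}.
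\end{proof}

\subsection{Admissible maps}\label{ssec:adm}
Let $d(x)=d(x')=h<M$. We call $\Phi$ \emph{admissible} if it satisfies \eqref{eq:old} and $\Phi(\Lambda_h)=\Lambda_h$. By \eqref{eq:split}, an admissible map is determined by its restriction to $\Lambda_h$. There are three cases.

\emph{The case $\#_d=1$.} Let $\cd(x)=\{D\}$, let $D_a$ belong to the adjacent edge of $\Delta_h$ from which $\tau(x)$ is measured, and put $\theta=D_a-D$. This class has Maslov index zero and area $\tau(x)$, and $\Lambda_h=H_2(Y)\oplus\Z D\oplus\Z\theta$. Define $D',\theta'$ in the same way for $x'$. The admissible maps are given by $\Phi(D)=D'$ and
\begin{equation}\label{eq:adm}
\Phi(\theta)=\pm\theta'+A-c_1(A)D',\qquad \tau(x)=\pm\tau(x')+\omega(A)-hc_1(A),
\end{equation}
where $A\in H_2(Y)$. The toric spheres generate $H_2(Y)$, so the numbers $\omega(A)-hc_1(A)$ form the group $G_h$. Hence an admissible map exists if and only if $\tau(x')\in\pm\tau(x)+G_h$.

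\emph{The case $\#_d=2$.} The two classes in $\cd(x)$ span a complement of $H_2(Y)$ in $\Lambda_h$. So each of the two bijections $\cd(x)\to\cd(x')$ extends to a unique admissible map.

\emph{The case $\#_d=3$.} Here $\cd(x)=\{D_a,D_b,D_e\}$ as in \eqref{eq:red}. The class $D_a+D_b-D_e$ lies in $H_2(X)$ and is therefore fixed. It follows that $\cd(x')=\cd(x)$ and $x'=x$. The only possible admissible map besides the identity exchanges $D_a$ and $D_b$.

\section{Equivalences from anticanonical curves}\label{sec:constr}

\subsection{Two lemmas on K\"ahler forms}
A closed two-form whose pull-back to $L\subset X$ vanishes has a class in $H^2(X,L;\R)$. So does a real divisor disjoint from $L$, by Poincar\'e duality.

\begin{lemma}\label{lem:moser}
Let $(X_s,L_s)$, $s\in[0,1]$, be a smooth family of compact complex surfaces with embedded tori, and let $a_s\in H^2(X_s,L_s;\R)$ be parallel. Suppose that each $a_s$ is represented by a K\"ahler form $\omega_s$ for which $L_s$ is Lagrangian. Then some symplectomorphism $(X_0,\omega_0)\to(X_1,\omega_1)$ maps $L_0$ to $L_1$ and induces the parallel transport on $H_2(X_s,L_s)$.
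\end{lemma}

The forms $\omega_s$ need not depend continuously on $s$.

\begin{proof}
Trivialize the family of pairs, so that only the complex structure $J_s$ varies. Consider the closed forms that vanish on $L$, represent $a$ and tame $J_s$. They form a non-empty convex set, and each of them also tames $J_{s'}$ for $s'$ near $s$. Hence $\omega_0$ and $\omega_1$ are joined by a piecewise linear path of symplectic forms in the relative class $a$. Along each piece the derivative is $d\lambda$, where $\lambda$ pulls back to zero on $L$. So Moser's vector field is tangent to $L$.
\end{proof}

\begin{lemma}\label{lem:infl}
Let $\pi\colon X\to Z$ be a composition of blow-ups and $\eta$ a K\"ahler form on $Z$. Let $Q$ be an effective real divisor on $X$ whose support contains all contracted curves, and let $L\subset X\setminus Q$ be a Lagrangian torus for $\pi^*\eta$. Suppose that $a=[\pi^*\eta]+[Q]\in H^2(X,L;\R)$ maps to a K\"ahler class in $H^2(X;\R)$. Then $a$ is represented by a K\"ahler form for which $L$ is Lagrangian.
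\end{lemma}

\begin{proof}
Let $\Omega$ be a K\"ahler form in the given absolute class. By the Poincar\'e--Lelong formula and the $dd^c$-lemma, $\pi^*\eta+Q=\Omega+dd^cf$ as currents, where $f$ is smooth off $Q$ and tends to $-\infty$ along $Q$. Choose a smooth convex non-decreasing function $\chi$ that is constant near $-\infty$ and satisfies $\chi(t)=t$ for $t\geqslant\min_Lf-1$. The form $\Omega+dd^c\chi(f)$ equals $\Omega$ near $Q$. Off $Q$ it equals
\[
(1-\chi'(f))\,\Omega+\chi'(f)\,\pi^*\eta+\chi''(f)\,df\wedge d^cf,
\]
so it is K\"ahler. It differs from $\pi^*\eta+Q$ by $dd^c(\chi(f)-f)$, and $\chi(f)-f$ vanishes near $L$. Hence it agrees with $\pi^*\eta$ near $L$ and represents $a$.
\end{proof}

\subsection{Families of anticanonical curves}\label{ssec:fam}
By a \emph{pair} we mean a smooth projective rational surface with an anticanonical curve $\Sigma$ whose only singularities are nodes. We consider algebraic families of pairs over smooth connected bases, with the following property.

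\begin{enumerate}
\item[$(*)$] Near any point $u$ of the base, the family of curves is given at the nodes of $\Sigma_u$ by equations $zw=t_1,\dots,zw=t_n$, where the $t_i$ are part of a coordinate system on the base.
\end{enumerate}

The plane cubics with at most nodes form such a family, since the nodes of a cubic impose independent conditions on cubics. Two operations produce new families.

\emph{Blow-up.} The new base is the total space of the curves $\Sigma_u$. Over $(u,p)$ we put the blow-up at $p$, with the curve $\pi^*\Sigma_u-E$. If $p$ is a smooth point, the curve does not change. Near a node, the coordinates $(a,b)$ of $p$ replace $t=ab$ as coordinates on the base. In the chart $z=a+z'$, $w=b+z'w'$, the new curve is $(z'+a)w'=-b$, and the other chart is symmetric. So the two new nodes have parameters $-b$ and $-a$, and $(*)$ persists.

\emph{Elementary transformation.} Suppose that the surfaces are $\CP^1$-bundles. The new base consists of the $(u,p)$ such that $p$ is a smooth point of $\Sigma_u$ whose fibre is not a component of $\Sigma_u$. Blow up $p$ and contract the proper transform of its fibre. The latter meets the curve once, so the curve does not change.

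Blowing up a vertex of the coordinate triangle gives the first Hirzebruch surface with its toric boundary. Repeated elementary transformations at points of its boundary section of square $+1$ give every Hirzebruch surface with its toric boundary. Every toric surface is an iterated toric blow-up of one of these or of $\CP^2$ \cite[\S2.5]{Ful}. We therefore obtain families $X_u\to Z_u\to Y_u$ over bases
\[
U_X\longrightarrow U_Z\longrightarrow U_Y,
\]
and a point $o\in U_X$ over which we recover $X\to Z\to Y$ with their toric boundaries. The maps between these bases come from blow-ups only, so they are proper with connected fibres. We write $\Sigma_u$ for the curve in $Y_u$, and $\Sigma^X_u=\pi^*\Sigma_u-\sum E_j$ for the curve in $X_u$.

The second cohomology of the fibres is generated by line bundles on the total space, so it forms a trivial local system. A given real class is ample, hence K\"ahler, on a Zariski open subset of the base. Indeed, this holds for integral classes \cite[Theorem 1.2.17]{Laz}, and an ample real class is a positive combination of ample integral ones. Along a path in this subset, K\"ahler forms in the given class can be chosen smoothly, with prescribed values at the ends.

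\subsection{Marked paths}
Let $h<M$. Let $\eta$ be the toric K\"ahler form on $Y$ with polygon $\Delta_h$. Its class is $\beta=[\omega_Y]-hc_1(Y)$. For $x\in\partial\Delta_h$, the moment fibre $K(x)\subset Y$ of $\eta$ is a circle in the toric boundary or one of its nodes.

Let $U^\circ\subset U_X$ be the Zariski open neighbourhood of $o$ on which $[\omega]$ is ample on $X_u$ and $\beta$ is ample on $Y_u$. On $U^\circ$, the points blown up by $Z_u\to Y_u$ are distinct. Otherwise some class $E_i-E_j$ of area zero would be effective.

\begin{definition}
A \emph{marked path} from $x$ to $x'$ consists of a loop $u_s$ in $U^\circ$ based at $o$, K\"ahler forms $\eta_s$ on $Y_s$ in the class $\beta$ with $\eta_0=\eta_1=\eta$, and subsets $K_s\subset\Sigma_s$ with $K_0=K(x)$ and $K_1=K(x')$. All data are smooth in $s$, and one of the following holds.
\begin{enumerate}
\item[(1)] The $K_s$ are circles in the smooth part of $\Sigma_s$ that avoid the points blown up by $Z_s\to Y_s$, and the class $b_s=[\eta_s]\in H^2(Y_s,K_s;\R)$ is parallel.
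\item[(2)] The $K_s$ are nodes, and they are blown up by $Z_s\to Y_s$ either for all $s$ or for no $s$. In this case put $b_s=\beta$.
\end{enumerate}
\end{definition}

A \emph{thin torus} $L$ around $K_s$ is the boundary of a small bundle of discs transverse to $\Sigma_s$ along the circle $K_s$. At a node $\{z_1z_2=0\}$, it is a small torus $\{|z_1|=|z_2|=\mathrm{const}\}$. Collapsing $L$ onto $K_s$ gives a surjection $p\colon H_2(Y_s,L)\to H_2(Y_s,K_s)$, whose kernel is generated by one or two small discs. At $s=0$, under $H_2(Y,L)\cong\Lambda_h$, these discs are the classes of $\cd(x)$ that lie in $\Lambda_h$. Moreover
\begin{equation}\label{eq:b}
p^*b_0(D_i)=\ell_i(x)-h\qquad\text{for }D_i\in\Lambda_h,
\end{equation}
and similarly at $s=1$.

\begin{proposition}\label{prop:path}
A marked path from $x$ to $x'$ yields a Hamiltonian diffeomorphism $\phi$ with $\phi(T(x))=T(x')$ such that $\phi_*$ is admissible. In case {\rm(1)}, $\phi_*$ covers the parallel transport of $H_2(Y_s,K_s)$. In case {\rm(2)}, it maps the two small discs according to the transport of the branches of the node.
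\end{proposition}

\begin{proof}
\emph{Step 1: Tori in $Y_s$.} Choose closed $(1,1)$-forms $\kappa_s$ in the class $c_1(Y_s)$, smooth in $s$ and torus invariant at $s=0,1$. For small $r>0$ the forms $\eta_{s,r}=\eta_s+r\kappa_s$ are K\"ahler. We construct a smooth family of thin $\eta_{s,r}$-Lagrangian tori $L_s$, which are torus orbits for $s=0,1$, such that
\begin{equation}\label{eq:step1}
[\eta_{s,r}]=p^*b_s+r[\Sigma_s]\in H^2(Y_s,L_s;\R).
\end{equation}

In case (1), the symplectic neighbourhood theorem with parameters gives $\eta_{s,r}$-symplectic charts $S^1\times(-c,c)\times B^2(c)\to Y_s$, where $B^2(c)$ is the disc of area $c$. In these charts $\Sigma_s$ is $S^1\times(-c,c)\times\{0\}$ and $K_s$ is its central circle. They are smooth in $(s,r)$ up to $r=0$. We can take them equivariant for $s=0,1$, since every framing of the normal bundle along an orbit is homotopic to an invariant one. Put $L_s=S^1\times\{y\}\times\partial B^2(r)$. The two sides of \eqref{eq:step1} agree on $H_2(Y_s)$ and on the small disc. On the one remaining generator they differ by $\pm y+g(s,r)$, where $g$ is smooth and $g(s,0)=0$. So for small $r$ we can solve for $y$.

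In case (2), choose holomorphic coordinates at $K_s$ with $\Sigma_s=\{z_1z_2=0\}$, smooth in $s$ and toric at $s=0,1$. Changing local potentials, we arrange that near $K_s$ the form $\kappa_s$ vanishes and $\eta_s$ is a constant multiple of the standard form. (For the latter, take the regularized maximum of a potential with a strict quadratic minimum at $K_s$ and of $c|z|^2+c'$, with $0<c'\ll c\ll1$.) Let $L_s$ be the product torus whose two discs have area $r$. These discs and $H_2(Y_s)$ generate $H_2(Y_s,L_s)$, so \eqref{eq:step1} holds.

\emph{Step 2: Passing to $Z_s$.} At the blown-up points away from $K_s$, perform K\"ahler blow-ups of a small size $\delta>0$, supported away from the charts. By compactness, one $\delta$ works for all $s$ and all small $r$. Now fix $r<\delta$ so small that also $r<h-\varepsilon_j$ whenever $\varepsilon_j<h$. If the node $K_s$ is itself blown up, use there the standard $U(2)$-invariant blow-up of size $r$, and let $L_s$ be its moment fibre over $(r,r)$. In either case we obtain K\"ahler forms on $Z_s$, with $L_s$ Lagrangian, in the relative class
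\[
\pi^*(p^*b_s+r[\Sigma_s])-\sum_{\varepsilon_j=h}\delta_j[E_j],\qquad\delta_j\in\{\delta,r\}.
\]

\emph{Step 3: Passing to $X_s$.} The divisor
\[
Q_s=(h-r)\Sigma^X_s+\sum_{\varepsilon_j<h}(h-r-\varepsilon_j)E_j+\sum_{\varepsilon_j=h}(\delta_j-r)E_j
\]
is effective, avoids $L_s$, and contains all curves contracted by $X_s\to Z_s$. Adding its class to that of Step 2 gives the parallel class
\[
a_s=\pi^*(p^*b_s+h[\Sigma_s])-\sum_j\varepsilon_j[E_j]\in H^2(X_s,L_s;\R).
\]
Its absolute class is $[\omega]$, which is K\"ahler on $X_s$. By Lemma~\ref{lem:infl}, $a_s$ is represented by a K\"ahler form for which $L_s$ is Lagrangian.

\emph{Step 4: The end points.} The complexified torus moves the orbit $L_0$ to $T(x)$. By \eqref{eq:split} and \eqref{eq:b}, it carries $a_0$ to the area class of $T(x)$. The same holds for $L_1$ and $T(x')$. So we can extend the family at both ends, and Lemma~\ref{lem:moser} gives a symplectomorphism $\phi$ of $(X,\omega)$ that maps $T(x)$ to $T(x')$ and induces the parallel transport. It acts trivially on $H_2(X)$, so it is Hamiltonian by Theorem~\ref{thm:LLW}. It preserves $\Lambda_h$ because the divisors $E_j$ avoid $L_s$ for all $s$.
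\end{proof}

\subsection{Realizing admissible maps}

\begin{lemma}\label{lem:mono}
Let $u\in U_Y$ be such that $\Sigma_u$ is smooth, and let $\gamma\subset\Sigma_u$ be a non-separating circle. Every automorphism of $H_2(Y_u,\gamma)$ that is the identity on $H_2(Y_u)$ is the parallel transport along a loop of smooth pairs in $U_Y$, together with a loop of circles in their curves.
\end{lemma}

\begin{proof}
A point of $U_Y$ with smooth curve is a smooth plane cubic $\Sigma$ with points $p_1,\dots,p_n\in\Sigma$. For generic such data, the blow-up $\widehat Y$ of $\CP^2$ at the $p_i$ maps to $Y_u$ by a birational morphism. This morphism is an isomorphism on $\Sigma$ and is surjective on $H_2(\,\cdot\,,\gamma)$. Since the base point and the loops can be made generic, it suffices to treat $\widehat Y$. We may assume $p_i\notin\gamma$. Then $H_2(\widehat Y,\gamma)$ has a basis $H,e_1,\dots,e_n,\theta$, where $H$ is the line class, the $e_i$ are the exceptional classes, $\partial\theta=\gamma$ and $\theta\cdot e_i=0$. We must realize all maps $\theta\mapsto\pm\theta+A$ with $A\in H_2(\widehat Y)$.

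First move $p_i$ once around $\Sigma$, crossing $\gamma$ once. Relative to $p_i$, the circle then sweeps out an annulus in the proper transform of $\Sigma$ that meets $e_i$ once. This gives $\theta\mapsto\theta\pm e_i$.

Next write $\Sigma=\C/(\Z+\nu\Z)$, with a flex as origin and with $\gamma$ isotopic to $\R/\Z$. The maps $z\mapsto-z$ and $z\mapsto z+\nu/3$ preserve the hyperplane class, so each extends to an element $g$ of the connected group $\mathrm{PGL}_3(\C)$. Move all data along a path from the identity to $g$. Slide $g\gamma$ back to $\gamma$, carrying the points along; for the second map, slide by the translation $-\nu/3$. Finally return the points to their initial positions within $\Sigma\setminus\gamma$. The points never cross the circle, so the transport can be computed in $H_2(\CP^2,\gamma)$.

The first map gives $\theta\mapsto-\theta+lH$ for some $l\in\Z$. The second gives $\theta\mapsto\theta+l'H$. Since $g^3=1$, its third power is the effect of sliding $\gamma$ once around $\Sigma$, which adds $\pm[\Sigma]=\pm3H$. Hence $l'=\pm1$, and the maps we have found generate the whole group.
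\end{proof}

\begin{proposition}\label{prop:suff}
For $h<M$, every admissible map $\Phi$ is induced by a Hamiltonian diffeomorphism mapping $T(x)$ to $T(x')$.
\end{proposition}

\begin{proof}
We find a suitable marked path in each of the cases of \S\ref{ssec:adm}.

\emph{The case $\#_d=1$.} Since $\Phi$ preserves the Maslov index, it is determined by the induced map $\bar\Phi\colon H_2(Y,K(x))\to H_2(Y,K(x'))$. By \eqref{eq:b}, $\bar\Phi$ preserves the relative class of $\eta$.

By $(*)$ there is a short path in $U^\circ$ from $o$ to a point $u_*$ along which the curves are smooth, except at $o$. Choose K\"ahler forms in the class $\beta$ along it, from $\eta$ to some $\eta_*$. Continue $K(x)$ and $K(x')$ to circles along this path. After shortening the path and pushing the circles slightly, both families satisfy condition (1). They end at circles $\gamma,\gamma'$ in the torus $\Sigma_*$. These are equal or disjoint, and they do not separate, because $K(x)$ and $K(x')$ do not separate the toric boundary. So they are isotopic.

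By Lemma~\ref{lem:mono}, there is a loop of smooth pairs in $U_Y$, with circles $\gamma_s$ from $\gamma$ to $\gamma'$, whose transport corresponds to $\bar\Phi$. Lift it to a loop at $u_*$ in $U_X$ as follows. Carry the points blown up by $Z\to Y$ along with $\gamma_s$, and at the end return them to their initial positions within the connected set $\Sigma_*\setminus\gamma'$. The remaining points may move arbitrarily. A small perturbation puts the loop into $U^\circ$, whose complement has real codimension at least two.

Choose K\"ahler forms $\eta_s$ in the class $\beta$ along this loop, starting and ending at $\eta_*$. Let $\theta_s\in H_2(Y_s,\gamma_s)$ be a parallel class with boundary $\gamma_s$, and put $f(s)=\eta_s(\theta_s)-\eta_*(\theta_0)$. This function vanishes at both ends, because $\bar\Phi$ preserves the relative class. Choose closed one-forms on $\Sigma_s$, smooth in $s$, that have period $1$ on $\gamma_s$ and vanish near the points blown up by $Z_s\to Y_s$. Moving $\gamma_s$ by the flow of the $\eta_s$-dual vector field changes $\eta_s(\theta_s)$ at unit speed and avoids these points. Flowing for time $\pm f(s)$ therefore makes $[\eta_s]$ parallel, without changing the end circles or the transport. The short path, this loop and the reversed short path form the required marked path.

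\emph{The case $\#_d=2$.} Let $N$ consist of the points $u\in U_X$ for which $\Sigma^X_u$ is irreducible with a node, together with a choice of branch at the node. This is a smooth connected variety. Indeed, $\mathrm{PGL}_3(\C)$ acts transitively on irreducible nodal cubics with a chosen branch, and each operation of \S\ref{ssec:fam} adds the choice of a point in the smooth part $\C^*$ of the curve. So the part of $N$ over $U^\circ$ is connected.

Choose a node of the toric boundary of $X$ over $K(x)$. By $(*)$ we can keep this node and smooth all others. This gives a short path from $o$ into $N$, for either choice of branch at $K(x)$. Do the same for $x'$, and join the end points in $N$ over $U^\circ$. We obtain marked paths realizing both bijections of the branches.

\emph{The case $\#_d=3$.} Now $K(x)$ is blown up in $Z$. Choose two nodes of the toric boundary of $X$, one over each of the two nodes of $Z$ on this exceptional curve. Keep them and smooth all others. The resulting configurations are described as in $N$, with one change: the node is blown up at the prescribed step, and each later point lies in the smooth part of a prescribed one of the two components. With a choice of branch, they again form a smooth connected variety. Hence there is a marked path from $x$ to $x$ that exchanges the branches.
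\end{proof}

\subsection{The core}

\begin{proposition}\label{prop:core}
In case {\rm(iii)} of Theorem~\ref{thm:A}, the fibres $T(x)$ and $T(x')$ are equivalent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:core}, $Z=X^k$ is a Hirzebruch surface. Its fan has a reflection that fixes the normals $(0,\pm1)$ and exchanges the other two. This reflection acts trivially on $H_2(Z)$. So it induces a symmetry $g$ of $\Delta^k$, which reverses the core. Let $X'$ be the toric manifold with polygon $g(\Delta)$. Then $g$ lifts to a symplectomorphism $(X,T(x))\to(X',T(x'))$. Both $X$ and $X'$ are members of the family over $U_X$, and they lie over the same point $o_Z\in U_Z$.

Fix $h'<M$ larger than all $\varepsilon_j$. Let $\eta$ be the toric form on $Z$ with polygon $\Delta_{h'}$, and let $L$ be its moment fibre over $x'$. Over a small ball $B\subset U_Z$ around $o_Z$, extend $\eta$ to a smooth family of cohomologous K\"ahler forms $\eta_u$. Moser's argument extends $L$ to $\eta_u$-Lagrangian tori $L_u$ with parallel relative class. They avoid $\Sigma_u$ if $B$ is small.

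The preimage of $B$ in $U_X$ is a connected complex manifold. Hence it contains a path from $X'$ to $X$ along which $[\omega]$ is ample. Apply Lemma~\ref{lem:infl} along this path, with
\[
Q=h'\Sigma^X+\sum_j(h'-\varepsilon_j)E_j .
\]
At both ends, the resulting relative class is the area class of $T(x')$. As in Step 4 above, we obtain a symplectomorphism $(X',T(x'))\to(X,T(x'))$. Its composition with the lift of $g$ acts trivially on $H_2(Z)$ and fixes each $E_j$. So it is Hamiltonian by Theorem~\ref{thm:LLW}.
\end{proof}

\section{Obstructions from exceptional spheres}\label{sec:obstr}

\subsection{Small exceptional spheres}

\begin{proposition}\label{prop:exc}
Let $\phi$ be a symplectomorphism of a closed toric four-manifold $X$ that acts trivially on homology and maps $T(x)$ to $T(x')$. Let $C_e$ be an exceptional toric sphere of area $\varepsilon$. Assume that
\[
\varepsilon\leqslant\min\{d(x),d(x')\}\qquad\text{and}\qquad\omega(C_i)\geqslant\varepsilon c_1(C_i)\ \text{ for all } i .
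\]
Then $C_e$ and $\phi^{-1}(C_e)$ are isotopic through symplectic spheres in $X\setminus T(x)$.
\end{proposition}

Put $L=T(x)$ and $W=X\setminus L$. Choose a flat metric on $L$ and a Weinstein neighbourhood that avoids all $C_i$ and $\phi^{-1}(C_i)$. Then $W$ has a negative cylindrical end over the unit cotangent bundle of $L$. The closed Reeb orbits come in Morse--Bott circles, one for each \emph{non-zero} class in $H_1(L)$, and the period depends only on this class; see \cite[\S2]{DGI}.

Let $J_t$, $t\in[0,1]$, be compatible almost complex structures on $W$ that equal a fixed cylindrical structure on the end. We choose them so that the $C_i$ are $J_0$-holomorphic and the $\phi^{-1}(C_i)$ are $J_1$-holomorphic. A \emph{curve} is a non-constant finite energy $J_t$-holomorphic sphere $u$ in $W$ with $k\geqslant0$ punctures. It has a class in $H_2(X,L)$, positive area and even Maslov index $m(u)$. Its Fredholm index is $k-2+m(u)$ \cite[\S3]{DGI}. We use three standard facts.

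\emph{Compactness} \cite{BEHWZ}. A sequence of curves of bounded area has a subsequence converging to a building of genus zero. The building has a top level in $W$ and possibly lower levels in the symplectization. The classes of its top level components add up to the class of the curves in the subsequence. In particular, only finitely many areas occur below any given bound.

\emph{Genericity.} For a generic path $J_t$ with the given ends, the pairs $(t,u)$ with $0<t<1$ and $u$ simple form a manifold of dimension $k-1+m(u)$. Those with $u$ not immersed are covered by countably many manifolds of dimension two less. Every curve leaves the cylindrical end, so the first statement is the usual one \cite[\S7.1]{WenSFT}. The second says that the condition $du(z)=0$ at a marked point has codimension four; see \cite{WenLec} for closed curves and \cite[\S4]{HT} for punctured ones. The usual proof applies here. The universal linearized operator is onto even on sections vanishing to second order at $z$, because an element of its cokernel solves the adjoint equation away from $z$ and vanishes near an injective point.

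\emph{Automatic transversality} \cite{Wen}. Let $u$ be immersed with $m(u)=2n+2$ and $n\geqslant0$. If all asymptotic orbits are fixed, then the normal Cauchy--Riemann operator has index $2n$, and all punctures are odd. Its normal Chern number is therefore $n-1$, and a non-zero element of its kernel has at most $n-1$ zeros. So the linearized problem becomes invertible once we also fix the images of $n$ distinct marked points. Consequently $u$ persists under small changes of $t$, of the asymptotic orbits and of these $n$ images.

\begin{lemma}\label{lem:small}
For a generic path $J_t$, no curve has both $m\geqslant2$ and area $<\varepsilon$.
\end{lemma}

\begin{proof}
Call such a curve \emph{small}. There is no small curve for $t=0$. Indeed, a cover of some $C_i$ has area at least $\varepsilon m/2$ by assumption. Any other curve meets each $C_i$ non-negatively, so it has area at least $d(x)m/2$ by \eqref{eq:area}. For $t=1$, the same argument applies to $\phi^{-1}(C_i)$ and $x'$.

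Suppose that small curves exist. Let $a$ be their minimal area, taken over all $t$, and let $k$ be the minimal number of punctures among small curves of area $a$. These curves are simple, since the simple curve underlying a small curve is small.

We claim that the space of pairs $(t,u)$, with $u$ small of area $a$ and with $k$ punctures, is compact. In a limit building, some top level component $v$ has $m\geqslant2$. It is small, so it has area $a$ and is the only component of the top level. Since the building has genus zero, each connected part of the lower levels is attached to $v$ at exactly one puncture. That part has at least one negative end, because no Reeb orbit is null-homologous. So $v$ has at most $k$ punctures. By minimality it has exactly $k$, and each part has exactly one negative end. The two ends of a part are homologous and thus have the same period. Hence each part consists of trivial cylinders, and there are no lower levels. This proves the claim.

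Let $\cm$ be a component of this space, and write $m=2n+2$. Add $n$ marked points to obtain $\cm_n$, and evaluate the asymptotic orbits and the marked points:
\[
\mathrm{ev}\colon\cm_n\longrightarrow(S^1)^k\times W^n .
\]
The source has dimension $k+4n+1$ and the target has dimension $k+4n$. The non-immersed curves have codimension two, so their image has measure zero. Also $\cm$ contains an immersed curve, so the image of $\mathrm{ev}$ has interior points by automatic transversality. Choose a value $y$ of $\mathrm{ev}$ that is attained only by immersed curves and whose $n$ points in $W$ are distinct.

Consider the set of $t$ at which $y$ is attained. It is non-empty, and it is open by automatic transversality. It is closed because $\cm$ is compact and the marked points can neither collide nor run into a puncture. So it contains $0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
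Take a generic path. Consider the set of $t$ for which $W$ contains an embedded closed $J_t$-holomorphic sphere in the class $[C_e]\in H_2(X)$. This set contains $0$ and is open by automatic transversality.

It is also closed. In a limit building, some top level component has $m\geqslant2$. By Lemma~\ref{lem:small}, this component has area $\varepsilon$, is simple, and is the whole top level. It has no punctures, since the building has no negative ends and no Reeb orbit is null-homologous. By the adjunction formula it is embedded.

So such a sphere exists for every $t$. It is unique by positivity of intersections, and it depends smoothly on $t$. For $t=1$ it is $\phi^{-1}(C_e)$.
\end{proof}

\subsection{Blowing down}

\begin{proposition}\label{prop:nec}
Let $\phi$ be a Hamiltonian diffeomorphism with $\phi(T(x))=T(x')$, and let $h=d(x)=d(x')\leqslant M$. Then $\phi_*(\Lambda_h)=\Lambda_h$. Moreover, $\phi_*|_{\Lambda_h}$ is induced by a homologically trivial symplectomorphism of $Y$ that maps $T(x)$ to $T(x')$.
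\end{proposition}

\begin{proof}
If $Y=X$ there is nothing to prove. Otherwise $\varepsilon_1\leqslant h$, and by Lemma~\ref{lem:mmp}(b), Proposition~\ref{prop:exc} applies to the sphere $C_e$ contracted by $X\to X^1$. The resulting isotopy of spheres extends to a Hamiltonian isotopy supported away from $T(x)$. So we may assume that $\phi(C_e)=C_e$, without changing $\phi_*$. In particular, $\phi_*$ preserves the intersection number with $C_e$, and hence the span of the $D_i$ with $i\neq e$.

The symplectomorphism group of $C_e$ and the gauge group of its normal bundle are connected. After a further isotopy supported near $C_e$, the map $\phi$ is therefore the identity near $C_e$; compare \cite[\S2]{LP}. Now $X\setminus C_e$ is equivariantly symplectomorphic to the complement of a closed ball in $X^1$. Extending $\phi$ by the identity over this ball gives a homologically trivial symplectomorphism of $X^1$ that maps $T(x)$ to $T(x')$. On $H_2(X^1,T(x))=\Z\langle D_i\mid i\neq e\rangle$, it induces the restriction of $\phi_*$.

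Omitting an inequality does not decrease $d$. So we can repeat the argument as long as $\varepsilon_j\leqslant h$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:C}}
Theorem~\ref{thm:C} follows from \eqref{eq:old} and Propositions~\ref{prop:suff} and~\ref{prop:nec}.

For Theorem~\ref{thm:A}, recall that $d$ and $\#_d$ are invariants \cite[Theorem B]{Bre}. For $h<M$, the statement then follows from Theorem~\ref{thm:C} and \S\ref{ssec:adm}. Condition (iii) is sufficient by Proposition~\ref{prop:core}.

It remains to show that (iii) is necessary when $h=M$. Since $x\neq x'$, the core is a segment. In the notation of Lemma~\ref{lem:core}, write $x=(t,0)$ and $x'=(t',0)$. By Proposition~\ref{prop:nec}, the induced map $\Phi$ restricts to $\Lambda_M=H_2(X^k,T(x))$. It maps $\cd(x)$ to $\cd(x')$ and fixes $F=D_++D_-$, so it preserves the set $\{D_+,D_-\}$. Let $D_a$ belong to a component of $F_0$. It generates the quotient $\Lambda_M/(H_2(X^k)+\Z D_+)\cong\Z$, on which $\Phi$ acts by a sign. Hence
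\[
\Phi(D_a)=\pm D_a+A+nD_+,\qquad A\in H_2(X^k),\ n\in\Z .
\]
By \eqref{eq:core} this gives $t=\pm t'+r\,(F\cdot A)$. As $t\neq t'$ both lie in $[0,r]$, we conclude that $t'=r-t$.

Suppose that $F_0$ is reducible. By Lemmas~\ref{lem:mmp}(b) and~\ref{lem:core}, Proposition~\ref{prop:exc} applies in $X^k$ to both of its components, with $\varepsilon=M$. So $\Phi$ preserves the intersection number with $F_0$, which means $1=\pm1+F\cdot A$. The upper sign gives $t=t'$. The lower sign gives $t+t'=2r$, and again $t=t'$. This contradiction shows that $F_0$ is irreducible, and by symmetry so is $F_\infty$. Thus $\#_d=3$ at both end points. \qed

\section{Examples}\label{sec:ex}

\subsection{The case of $S^2\times S^2$ and of the one-point blow-up}
For $S^2\times S^2$ with areas $a$ and $b$, we have $G_h=\Z(a-2h)+\Z(b-2h)$. Unfolding the rectangle $\Delta_h$ turns Theorem~\ref{thm:A} into the billiard description of \cite{BK}.

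Now let $X$ be the blow-up of $\CP^2$ in which a line has area $\lambda$ and the exceptional sphere has area $\varepsilon$. For $h<\min\{\varepsilon,M\}$ we have $G_h=\Z(\lambda-3h)+\Z(\varepsilon-h)$. If $\varepsilon\leqslant h<\lambda/3$, then $G_h=\Z(\lambda-3h)$, and each equivalence class contains at most six toric fibres.

\subsection{The case of a hexagon}\label{ssec:hex}
Let $X$ be the toric manifold with polygon
\[
\Delta=\{y\in\R^3\mid y_1+y_2+y_3=12,\ 0\leqslant y_i\leqslant10\}.
\]
It is $\CP^2$ with three blow-ups of size $2$. The functions $\ell_i$ are the $y_i$ and the $10-y_i$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The hexagon $\Delta_1$ has edges of lengths $7$ and $1$, so $G_1=\Z$. The points $(4,7,1)$ and $(5,6,1)$ lie in the interior of one of its edges, with $\tau=2$ and $\tau=3$. By Theorem~\ref{thm:A}, their fibres are equivalent.

Up to sign and permutation of coordinates, a symmetric probe has direction $(1,k,-1-k)$ with $k\geqslant0$. If $k=0$, its reflection exchanges two coordinates. If $k\geqslant1$, its length $s$ is at most $5$, since $y_3$ changes by at least $2s$. It must start on $y_1=0$ or $y_2=0$, and end on $y_1=10$ or $y_2=10$. Only facets on which the direction takes the value $\pm1$ are allowed. Since $s<10$, this forces $k=1$. Up to exchanging $y_1$ and $y_2$, the probe then runs from $(0,10-s,2+s)$ to $(s,10,2-s)$. Hence $s<2$, and $y_2>8$ along the whole probe.

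So if all coordinates of a point are at most $8$, then symmetric probes can only permute them. In particular, no chain of probes joins $(4,7,1)$ to $(5,6,1)$.

For $n>2$, take the product of $X$ with $n-2$ spheres, each with moment interval $[-\frac12,\frac12]$. Append zeros to the two points. Their fibres are still equivalent, and they have $d=\frac12$. Every point with $d=\frac12$ lies in $\Delta\times\{0\}$. Since $d$ is an invariant, a chain of probes stays in $\Delta\times\{0\}$. Every probe that moves a point of the chain is then a symmetric probe of $\Delta$, and the previous argument applies.
\end{proof}

The same manifold shows that the conditions \eqref{eq:old} are not sufficient. The polygon $\Delta_3$ is a triangle with sides of length $3$. The points
\[
x=\left(\tfrac72,\tfrac{11}2,3\right),\qquad x'=\left(\tfrac92,\tfrac92,3\right)
\]
lie on it, with $\tau(x)=\frac12$ and $\tau(x')=\frac32$. By Theorem~\ref{thm:A}, their fibres are not equivalent. Let $D_i$ belong to the edge $y_i=0$, and let $E$ be an exceptional class of area $2$. Define $\Phi$ to be the identity on $H_2(X)$ and on $D_3$, and put $\Phi(D_1)=D_1+E-D_3$. This isomorphism preserves the Maslov index, and it preserves area because $\frac72=\frac92+2-3$. So it satisfies \eqref{eq:old}.

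\subsection{In arbitrary toric four-manifolds}
Let $x$ lie in the interior of an edge of $\Delta_h$, with $h<M$. By Theorem~\ref{thm:A}, the set of $x'$ with $T(x')\cong T(x)$ is finite if $G_h$ is cyclic, and is dense in $\partial\Delta_h$ otherwise. If $[\omega]$ is a multiple of $c_1$, then every $G_h$ is cyclic. If it is not, then $G_h$ is non-cyclic for all but countably many small $h$. So non-discrete equivalence classes occur exactly in the non-monotone case. This answers, in dimension four, a question from \cite[\S1.3]{Bre}. The existence of infinite classes in the non-monotone case goes back to \cite{BK,Sch}.

Finally, Theorem~\ref{thm:C} gives the group of automorphisms of $H_1(T(x))$ induced by Hamiltonian diffeomorphisms that preserve $T(x)$, for every $x$ outside the core. If $x$ is a vertex of $\Delta_h$, this group is $\Z_2$. Otherwise, in the notation of \eqref{eq:adm}, it consists of the maps
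\[
\partial D\mapsto\partial D,\qquad\partial\theta\mapsto\pm\partial\theta-c_1(A)\,\partial D .
\]
Here $A\in H_2(Y)$ satisfies $\omega(A)-hc_1(A)=0$ for the upper sign, and $\omega(A)-hc_1(A)=2\tau(x)$ for the lower sign.

\end{document}
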